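# The dimension of solution sets in algebraic groups and the first $\ell^2$-Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Ryabtseva proved that every irreducible component of the variety of homomorphisms from a finitely generated group $F$ with infinite abelianisation to an algebraic group $G$ has dimension at least $\dim G$. In characteristic zero, we raise this bound to $(1+b_1^{(2)}(F))\cdot\dim G$ when $F$ is locally indicable and virtually RFRS, for example a limit group or a subgroup of a right-angled Artin group. The constant is optimal for each such $F$. We also treat equations with coefficients, and give a bound with explicit correction terms for all infinite finitely generated virtually RFRS groups.

## 1. Introduction

**Theorem KR** [KR20]. *Let $X$ be an irreducible component of the variety of solutions to a system of equations in $m$ unknowns over an affine algebraic group $G$.*

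a) *If there are $n$ equations, then $\dim X\ge(m-n)\cdot\dim G$.*

b) *If there are no coefficients and the matrix of exponent sums has rank less than $m$, then $\dim X\ge\dim G$.*

These are geometric counterparts of the divisibility theorems of Solomon [Solo69] and of Gordon and Rodriguez-Villegas [GRV12]. Together they suggest the inequality
$$\dim X\ge(\text{number of unknowns}-\text{rank of the matrix of the system})\cdot\dim G .$$
As observed in [KR20], it fails for the equation $[x,y]=1$. We show that, for a large class of systems, it becomes true and sharp once the right matrix and the right rank are used.

Let the left-hand sides $v_i$ of the equations lie in $C*F(x_1,\dots,x_m)$, where $C\subseteq G$ is a finitely generated group containing the coefficients. The *group of the system* is
$$F=\bigl(C*F(x_1,\dots,x_m)\bigr)/\langle\!\langle\{v_i\}\rangle\!\rangle .$$
Solutions are the homomorphisms $F\to G$ that are the identity on $C$. The *Fox matrix* of the system is the matrix $(\partial v_i/\partial x_j)$ over $\mathbb ZF$; replacing all group elements by $1$ turns it into the matrix of exponent sums. Its *$\ell^2$-rank* is its rank in the regular representation of $F$, in the sense of von Neumann dimension (see Section 2).

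Throughout, the ground field is algebraically closed of characteristic zero.

**Theorem 1.** *Suppose that the group of a system of equations over an affine algebraic group $G$ is locally indicable and virtually RFRS. Then every irreducible component of the variety of solutions has dimension at least*
$$(\text{number of unknowns}-\ell^2\text{-rank of the Fox matrix})\cdot\dim G .$$

**Corollary.** *Let $F\ne1$ be a finitely generated, locally indicable, virtually RFRS group. Then, for every affine algebraic group $G$, every irreducible component of $\operatorname{Hom}(F,G)$ has dimension at least*
$$\bigl(1+b_1^{(2)}(F)\bigr)\cdot\dim G .$$

A group is *locally indicable* if each of its nontrivial finitely generated subgroups maps onto $\mathbb Z$. The definition of RFRS is recalled below. Both hypotheses hold for finitely generated subgroups of right-angled Artin groups [Ag08], hence for fundamental groups of compact special cube complexes [HW08], and also for limit groups [Wi21]. We assume neither finite presentability nor a bound on cohomological dimension.

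For these groups the Corollary contains both coefficient-free bounds of Theorem KR. Part b) of that theorem is, however, an ingredient of the proof.

For example, take the unknowns $x,y,t_1,\dots,t_n$ and the equations $[t_i,t_j]=[t_i,[x,y]]=1$. The group of this system is a limit group with $b_1^{(2)}=1$. For $n\ge3$, part a) says nothing and part b) gives $\dim G$, while the Corollary gives $2\dim G$.

The constant cannot be improved for any single group. Thus the dimensions of representation varieties determine the first $\ell^2$-Betti number.

**Theorem 2.** *For every group $F$ as in the Corollary,*
$$1+b_1^{(2)}(F)=\inf\frac{\dim X}{n^2},$$
*where $n$ runs over the positive integers and $X$ over the irreducible components of $\operatorname{Hom}(F,\mathrm{GL}_n)$.*

Local indicability cannot be replaced by indicability.

**False theorem.** *The Corollary holds for all finitely generated torsion-free virtually RFRS groups with infinite abelianisation.*

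**Counterexample.** Let $P$ be the Hantzsche–Wendt group: it is torsion-free, virtually $\mathbb Z^3$, and has finite abelianisation. The group $F=\mathbb Z*P$ is virtually a right-angled Artin group, and $b_1^{(2)}(F)=1$. The trivial homomorphism is an isolated point of $\operatorname{Hom}(P,G)$, since the tangent space there is zero. So $\operatorname{Hom}(F,G)=G\times\operatorname{Hom}(P,G)$ has a component of dimension $\dim G$.

The *Main theorem*, stated in the next section, accounts for such failures. It covers all infinite finitely generated virtually RFRS groups, including the cubulated hyperbolic ones [Ag13]. The loss can come only from finitely many elements of finite order and finitely many subgroups with vanishing first $\ell^2$-Betti number.

Apart from [KR20], the lower bounds for individual components that we know come from counting relations or obstructions, often with the help of Poincaré duality. See [We64] and [LL13] for Fuchsian groups, and [FG17] and [Po20] for extensions of Thurston's bound for 3-manifolds. Our argument makes a count of relations efficient by treating certain subgroups as coefficients.

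The two main tools are Kielak's theorem on Novikov rings [Ki20] and the almost stability theorem of Dicks and Dunwoody [DD89]. The Proposition in Section 5 is a relative analogue of results of Kielak and Linton [KL24] and Fisher [Fi24] on virtually free-by-cyclic groups; see also [FLS26]. Several other ideas are borrowed:

- studying subgroups through cocycles with values in affiliated operators is due to Peterson and Thom [PT11];
- $\ell^2$-closed subgroups appear in [AJ22];
- the finite generation argument for projective modules is used in [JL25];
- Lemma 2 is the standard count of relations in deformation theory [Ma89].

**Question.** Does the Corollary hold for all nontrivial finitely generated locally indicable groups? Does it hold in positive characteristic?

**Notation and conventions.** The ground field is $k$, and $\mathfrak g$ is the Lie algebra of $G$. The symbol $\dim_\rho$ denotes the dimension of a variety at the point $\rho$. Modules are left modules, and $\operatorname{pd}$ is projective dimension. If $F$ acts on a nonempty set $Y$, then $F_y$ is the stabiliser of $y$, and $\Delta(Y)$ is the kernel of the augmentation $\mathbb Q[Y]\to\mathbb Q$.

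A group $H$ is *RFRS* if it has a chain $H=H_0\supseteq H_1\supseteq\dots$ of normal subgroups of finite index with trivial intersection such that $H_{i+1}$ contains the kernel of $H_i\to H_1(H_i;\mathbb Q)$. Such groups are torsion-free, and their subgroups are RFRS.

## 2. Main theorem

Let $F$ be a virtually RFRS group. For a subgroup $H\subseteq F$, let $\mathcal D(H)$ be its *Linnell ring*, the division closure of $\mathbb QH$ in the algebra of operators affiliated with the von Neumann algebra of $H$. It is a subring of $\mathcal D=\mathcal D(F)$. We use the following standard facts ([Lü02, Chapter 10], [Ki20]).

**(D1)** The ring $\mathcal D$ is semisimple Artinian. If $H$ is RFRS, then $\mathcal D(H)$ is a skew field.

**(D2)** If $H$ has finite index in $F$, then $\mathcal D=\mathcal D(H)\otimes_{\mathbb QH}\mathbb QF$. If $H$ is also RFRS, the von Neumann dimension of a $\mathcal D$-module $U$ is $\dim U=\dim_{\mathcal D(H)}U/|F:H|$. For every subgroup $R\subseteq F$ we have $b_j^{(2)}(R)=\dim H_j(R;\mathcal D)$.

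**(D3)** Let $H$ be RFRS, let $\psi\colon H\to\mathbb Z$ be an epimorphism with kernel $N$, and let $\psi(t)=1$. Then $\mathcal D(H)$ is the Ore skew field of fractions of the skew Laurent polynomial ring $\mathcal D(N)[t^{\pm1}]=\mathcal D(N)\otimes_{\mathbb QN}\mathbb QH$.

The $\ell^2$-rank of a matrix over $\mathbb QF$ is the dimension of the $\mathcal D$-module spanned by its rows.

For a subgroup $C\subseteq F$, put
$$V=\mathcal D\otimes_{\mathbb QF}\Delta(F/C),\qquad d(F,C)=\dim V,\qquad b(f)=1\otimes(fC-C)\in V .$$
The map $b$ is a cocycle: $b(fg)=b(f)+fb(g)$. The subgroup $B=\{f\mid b(f)=0\}$ contains $C$ and is called the *closure* of $C$. If $F$ is infinite and $C=1$, then $B=1$ and $d(F,1)=1+b_1^{(2)}(F)$.

We call a subgroup $R$

- *null* if $R$ is infinite and $b_1^{(2)}(R)=0$;
- *thin* if $\operatorname{cd}_{\mathbb Q}R\le2$ and $b_2^{(2)}(R)=0$, and *thick* otherwise.

Finite groups are thin, and thinness is a commensurability invariant. For a homomorphism $\rho\colon F\to G$, let $\operatorname{Hom}_\rho(F,C;G)$ be the variety of homomorphisms $F\to G$ that agree with $\rho$ on $C$.

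**Main theorem.** *Let $F$ be an infinite finitely generated virtually RFRS group, and let $C$ be a subgroup with closure $B$. Let $\mathcal R$ be the set of maximal null subgroups of $F$ that are not conjugate to subgroups of $B$.*

I. *All members of $\mathcal R$ are finitely generated, and the thick ones form finitely many conjugacy classes.*

II. *Let $R_1,\dots,R_p\in\mathcal R$, where $p\ge0$, be pairwise non-conjugate and include representatives of all thick classes. Then there are nontrivial elements $f_1,\dots,f_s\in F$ of finite order ($s\ge0$) and rational numbers $c_1,\dots,c_s$ such that, for every affine algebraic group $G$ and every $\rho\colon F\to G$,*
$$\dim_\rho\operatorname{Hom}_\rho(F,C;G)\ \ge\ d(F,C)\dim G+\sum_{i=1}^p\Bigl(\dim_{\rho|R_i}\operatorname{Hom}(R_i,G)-\dim G\Bigr)+\sum_{j=1}^sc_j\operatorname{tr}\operatorname{Ad}\rho(f_j).\tag{1}$$

The proof shows that the last sum is a rational number. It is absent when $F$ is torsion-free.

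For a hyperbolic triangle group $\langle x,y\mid x^a,y^b,(xy)^c\rangle$ one can take $p=0$. The bound produced by the proof is then Weil's number $2\dim G-\dim\mathfrak g^x-\dim\mathfrak g^y-\dim\mathfrak g^{xy}$.

## 3. Proof of Theorem 1

We may assume that the system has a solution, so that $C$ embeds in $F$, and that $F\neq1$.

Homomorphisms from $\Delta(F/C)$ to a module $U$ are the same as cocycles $F\to U$ vanishing on $C$. Such cocycles correspond to tuples $(\xi_1,\dots,\xi_m)\in U^m$ with $\sum_j(\partial v_i/\partial x_j)\,\xi_j=0$ for all $i$. So the Fox matrix is a presentation matrix of $\Delta(F/C)$, and $d(F,C)$ equals $m$ minus its $\ell^2$-rank.

A locally indicable group is torsion-free, so the last sum in (1) is empty. Each $R_i$ is nontrivial and finitely generated, so it maps onto $\mathbb Z$. By Theorem KR b), every term of the middle sum is nonnegative. Hence
$$\dim_\rho\operatorname{Hom}_\rho(F,C;G)\ge d(F,C)\dim G\tag{2}$$
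for all $\rho$. Applying this to a solution that lies on only one component proves Theorem 1. The Corollary is the case $C=1$. ∎

**Remark.** The same argument gives (2) for any torsion-free $F$ as in the Main theorem, provided that $\rho(R_i)$ has finite centraliser whenever $R_i$ has finite abelianisation. Indeed, the conjugation orbit of $\rho|R_i$ then has dimension $\dim G$. This condition holds for all faithful representations in $\mathrm{SL}_2$, because nonabelian subgroups of $\mathrm{SL}_2$ have finite centralisers.

## 4. Proof of Theorem 2

In view of the Corollary, it suffices to show that the constant in (2) cannot be increased for the groups $\mathrm{GL}_n$. We do this for every $C$.

Let $F$ have $m$ generators. Then $\Delta(F/C)$ is a quotient of $(\mathbb QF)^m$. Choose finitely many relations of this module that have the same $\mathcal D$-span as all its relations. After clearing denominators, they form a matrix $J$ over $\mathbb ZF$ of $\ell^2$-rank $m-d(F,C)$.

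Take a chain of normal subgroups $F_i$ of finite index with trivial intersection. Put $n_i=|F:F_i|$, and let $\rho_i\colon F\to\mathrm{GL}_{n_i}$ be the regular representation of $F/F_i$. The tangent space of $\operatorname{Hom}_{\rho_i}(F,C;\mathrm{GL}_{n_i})$ at $\rho_i$ embeds in $\operatorname{Hom}_F(\Delta(F/C),\mathfrak{gl}_{n_i})$. As an $F$-module, $\mathfrak{gl}_{n_i}$ is the sum of $n_i$ copies of $k[F/F_i]$. So the tangent space has dimension at most $n_i\kappa_i$, where $\kappa_i$ is the dimension of the kernel of $J$ on $k[F/F_i]^m$.

By Lück's approximation theorem [Lü94], $\kappa_i/n_i\to d(F,C)$. Thus the components through $\rho_i$ have dimension at most $(d(F,C)+o(1))\,n_i^2$. ∎

## 5. Proof of the main theorem

We use three known results.

**Kielak's theorem** ([Ki20, Theorem 5.2], for a complex with two terms). *Let $H_0\ne1$ be a finitely generated RFRS group, and let $\Theta$ be a square matrix over $\mathbb QH_0$ that is invertible over $\mathcal D(H_0)$. Then there are a subgroup $H\subseteq H_0$ of finite index and an epimorphism $\psi\colon H\to\mathbb Z$ with the following property. If $N=\ker\psi$ and $\psi(t)=1$, then the map of free $\mathbb QH_0$-modules given by $\Theta$ becomes bijective after tensoring over $\mathbb QH$ with either of the Novikov rings $\mathbb QN((t))$ and $\mathbb QN((t^{-1}))$.*

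(Kielak's theorem gives a nonempty open set of characters, symmetric under $\psi\mapsto-\psi$. We take a rational one.)

**Almost stability theorem** ([DD89, Theorem III.8.5]). *Let a torsion-free group $N$ act on a free $\mathbb QN$-module $M$ by $g*v=gv+c(g)$, where $c\colon N\to M$ is a cocycle. Then this $N$-set is the vertex set of an $N$-tree with trivial edge stabilisers.*

(Here $M$ is the module of finitely supported functions on a free $N$-set. The cocycle $c$ is a coboundary in the module of all functions, so our $N$-set is an invariant almost equality class, as required in [DD89].)

**Bass's theorem** ([Ba76, Theorem 8.1]). *Let $e$ be an idempotent matrix over $\mathbb QF$, and let $r(f)$ be the sum of the coefficients of $\sum_ie_{ii}$ over the conjugacy class of $f$. If $r(f)\ne0$, then $f$ is conjugate to $f^q$ for some $q>1$.*

### An affine action

Let $A$ be the set $V$ with the action $f*v=fv+b(f)$. The stabiliser of $0$ is $B$.

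If $g$ has infinite order, then $1-g$ is invertible in $\mathcal D$. Indeed, for suitable $n$ it divides $1-g^n$, which is a nonzero element of one of the skew fields in (D1). So $g$ has exactly one fixed point,
$$a_g=(1-g)^{-1}b(g).$$
As $F$ is virtually torsion-free, an infinite subgroup $R$ has at most one fixed point, and $H_0(R;\mathcal D)=0$.

*Every null subgroup $R$ has a fixed point.* Indeed, $H_1(R;\mathcal D)=H_0(R;\mathcal D)=0$, so the natural map $\mathcal D\otimes_{\mathbb QR}\Delta(R)\to\mathcal D$ is bijective. Hence the homomorphism $r-1\mapsto b(r)$ from $\Delta(R)$ to $V$ has the form $r-1\mapsto(r-1)u$ for some $u\in V$. The point $-u$ is fixed.

Call an $F$-invariant set $Y\subseteq A$ *admissible* if it consists of the orbit $F*0$ and further orbits $F*a_i$ $(i\in I)$ whose stabilisers $R_i=F_{a_i}$ are infinite. For such a set there is an exact sequence
$$0\to\Delta(F*0)\to\Delta(Y)\to\bigoplus_{i\in I}\mathbb Q[F/R_i]\to0.\tag{3}$$
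Sending a formal difference of two points to their difference in $V$ defines a $\mathbb QF$-linear map $\Delta(Y)\to V$. The composite
$$V=\mathcal D\otimes\Delta(F/C)\to\mathcal D\otimes\Delta(F*0)\to\mathcal D\otimes\Delta(Y)\to V\tag{4}$$
is the identity. The first arrow is surjective. So is the second, by (3) and because $H_0(R_i;\mathcal D)=0$. Therefore all three arrows in (4) are isomorphisms.

### Passing to a subgroup of finite index

**Proposition.** *Let $Y_1$ be an admissible set with finitely many orbits. Then there are an RFRS subgroup $H\subseteq F$ of finite index, an epimorphism $H\to\mathbb Z$ with kernel $N$, and an $H$-invariant set $\Omega$ with $Y_1\subseteq\Omega\subseteq A$ such that*

1) *the group $N_a$ is free (possibly trivial) for every $a\in A\setminus\Omega$;*

2) *$\Delta(\Omega)$ is a projective $\mathbb QN$-module.*

**Proof.** *Choice of $H$.* Let $H_0\subseteq F$ be an RFRS subgroup of finite index. The module $E=\Delta(Y_1)$ is finitely generated over $\mathbb QH_0$. By (4) and (D2), $\mathcal D(H_0)\otimes_{\mathbb QH_0}E=V$. Choose generators $e_1,\dots,e_{r+l}$ of $E$ such that the images of $e_1,\dots,e_r$ form a basis of $V$ over $\mathcal D(H_0)$.

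The $\mathcal D(H_0)$-span of the relations among these generators projects isomorphically onto the last $l$ coordinates. So there are $l$ relations whose last $l$ coordinates form a matrix $\Theta$ invertible over $\mathcal D(H_0)$. The module $E/(\mathbb QH_0e_1+\dots+\mathbb QH_0e_r)$ is a quotient of the cokernel of $\Theta$.

Apply Kielak's theorem to $\Theta$ to obtain $H$, $N$ and $t$. Let $w_1,\dots,w_q$ be the elements $he_j$, where $j\le r$ and $h$ runs over a right transversal of $H$ in $H_0$. They generate both
$$\mathbb QN((t))\otimes_{\mathbb QH}E\qquad\text{and}\qquad\mathbb QN((t^{-1}))\otimes_{\mathbb QH}E.\tag{5}$$
By (D2), their images form a basis of $V$ over $\mathcal D(H)$. We use it to identify $V$ with $\mathcal D(H)^q$.

*Choice of $\Omega$.* By (D3), each $z\in\mathcal D(H)$ has two Laurent expansions, $z^+\in\mathcal D(N)((t))$ and $z^-\in\mathcal D(N)((t^{-1}))$. We write coefficients on the left. Let $\Lambda$ be the $\mathbb QH$-submodule of those $z$ for which all coefficients of both expansions lie in $\mathbb QN$.

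The image of $E$ in $V$ lies in $\Lambda^q$. Indeed, write $e\in E$ as a combination of the $w_j$ in the first module of (5), and pass to $\mathcal D(N)((t))\otimes_{\mathbb QH}E$. This module is free on the $w_j$, so the coefficients of the combination are the expansions $z^+$ of the coordinates of the image of $e$. The same argument applies to $z^-$.

Let $W\subseteq V$ be the $\mathcal D(N)[t^{\pm1}]$-submodule generated by the image of $E$. It is finitely generated. Put
$$\Omega=W\cap\Lambda^q .$$
This is a $\mathbb QH$-submodule containing the image of $E$, and that image contains $Y_1$ and $b(H)$. So $\Omega$ contains $Y_1$ and is invariant under the affine action of $H$. Also, for $1\ne g\in N$ we have $(1-g)^{-1}\in\mathcal D(N)$, so $a_g\in W$.

*Truncation.* For $n\ge1$, define a $\mathcal D(N)$-linear map
$$\pi_n\colon W\to L_n=\Bigl(\bigoplus_{j<n}\mathcal D(N)t^j\Bigr)^q\oplus\Bigl(\bigoplus_{j>-n}\mathcal D(N)t^j\Bigr)^q .$$
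In each coordinate $z$, it keeps the terms of $z^+$ of degree less than $n$ and the terms of $z^-$ of degree greater than $-n$.

For large $n$, the map $\pi_n$ is injective. To see this, use the Ore condition to find a nonzero Laurent polynomial $u$ with $Wu\subseteq\mathcal D(N)[t^{\pm1}]^q$. Let $\alpha$ and $\beta$ be the lowest and highest degrees of $u$. If $z\neq0$ is a coordinate of an element of $\ker\pi_n$, then $zu$ is a nonzero Laurent polynomial with lowest degree at least $n+\alpha$ and highest degree at most $-n+\beta$. This is impossible when $2n>\beta-\alpha$.

Let $M_n\subseteq L_n$ consist of the elements with all coefficients in $\mathbb QN$. It is a free $\mathbb QN$-module, and $\pi_n(\Omega)\subseteq M_n$. The cocycle $\pi_n\circ b$ defines an affine action of $N$ on $L_n$. This action preserves $M_n$ and makes $\pi_n$ equivariant. Each $1\ne g\in N$ has exactly one fixed point in $L_n$, namely $\pi_n(a_g)$. By the almost stability theorem, $M_n$ is the vertex set of an $N$-tree $T_n$ with trivial edge stabilisers.

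*Proof of* 1). Let $a\notin\Omega$ and $N_a\ne1$. Then $a=a_g$ for every $1\ne g\in N_a$. So $a\in W$, and hence $a\notin\Lambda^q$. Therefore $\pi_n(a)\notin M_n$ for large $n$. For such $n$, no nontrivial element of $N_a$ fixes a vertex of $T_n$. Thus $N_a$ acts freely on a tree and is free.

*Proof of* 2). Fix $n$ for which $\pi_n$ is injective, and put $S=M_n\setminus\pi_n(\Omega)$. A point of $S$ with nontrivial stabiliser has the form $\pi_n(a)$ with $a\in W\setminus\Omega$. Its stabiliser is $N_a$, which is free by 1). So $\operatorname{pd}_{\mathbb QN}\mathbb Q[S]\le1$.

The module $\Delta(M_n)$ is isomorphic to the module of edges of $T_n$, which is free. The exact sequence
$$0\to\Delta(\Omega)\to\Delta(M_n)\to\mathbb Q[S]\to0$$
now shows that $\Delta(\Omega)$ is projective. ∎

### An efficient relative presentation

Fix generators $x_1,\dots,x_m$ of $F$. For an admissible set $Y$, let $\Gamma$ be the connected graph with vertex set $Y$ and the following edges: for each $f\in F$, one edge from $f*0$ to $fx_j*0$ for each $j$, and one edge from $f*0$ to $f*a_i$ for each $i\in I$. The group $F$ acts freely on the edges. With $K=H_1(\Gamma;\mathbb Q)$, we have an exact sequence
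$$0\to K\to P\to\Delta(Y)\to0,\qquad P=(\mathbb QF)^m\oplus\bigoplus_{i\in I}\mathbb QF.\tag{6}$$

**Lemma 1.** *Let $Y_1$ be an admissible set with finitely many orbits. Let $Y$ be the union of $Y_1$ and all points of $A$ with thick stabiliser. Then $I$ is finite, the groups $R_i$ are finitely generated and null, and $K$ is a finitely generated projective module with*
$$\dim(\mathcal D\otimes K)=m+|I|-d(F,C).$$

**Proof.** The set $Y$ is admissible because thick groups are infinite. For a subgroup $H\subseteq F$ of finite index, call a $\mathbb QH$-module $U$ *$j$-small* if $\operatorname{pd}U\le j$ and $\operatorname{Tor}_j^{\mathbb QH}(\mathcal D(H),U)=0$. This notion has the following properties.

- A module is $j$-small if and only if its restriction to a subgroup of finite index is. This follows from (D2) and the invertibility of the index in $\mathbb Q$.
- The module $\mathbb Q[H/R]$ is $2$-small if and only if $R$ is thin.
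- The kernel of an epimorphism from a $1$-small module onto a $2$-small module is $1$-small, by the long exact sequences.
- If $H$ and $N$ are as in (D3) and $\operatorname{pd}_{\mathbb QN}U<j$, then $U$ is $j$-small. Indeed, $\operatorname{pd}_{\mathbb QH}U\le\operatorname{pd}_{\mathbb QN}U+1$, and the flatness of Ore localisation gives
$$\operatorname{Tor}_j^{\mathbb QH}(\mathcal D(H),U)=\mathcal D(H)\otimes_{\mathcal D(N)[t^{\pm1}]}\operatorname{Tor}_j^{\mathbb QN}(\mathcal D(N),U)=0 .$$

Take $H$, $N$ and $\Omega$ from the Proposition. If $a\notin\Omega$, then all points of the orbit $H*a$ have free stabilisers in $N$. So $\operatorname{pd}_{\mathbb QN}\mathbb Q[H*a]\le1$, and $\mathbb Q[H*a]$ is $2$-small. Hence $H_a$ is thin, and so is $F_a$. This shows that $Y\subseteq\Omega$.

The module $\Delta(\Omega)$ is $1$-small over $\mathbb QH$, by assertion 2). The module $\mathbb Q[\Omega\setminus Y]$ is $2$-small, since all stabilisers in $\Omega\setminus Y$ are thin. So the kernel $\Delta(Y)$ of $\Delta(\Omega)\to\mathbb Q[\Omega\setminus Y]$ is $1$-small over $\mathbb QH$, and therefore over $\mathbb QF$. By (6) and (4), the module $K$ is projective and the sequence
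$$0\to\mathcal D\otimes K\to\mathcal D\otimes P\to V\to0\tag{7}$$
is exact.

Choose a dual basis $(u_\lambda,\varphi_\lambda)$ of $K$, so that $u=\sum_\lambda\varphi_\lambda(u)u_\lambda$ for all $u\in K$. We need the following observation.

> If a submodule $K'\subseteq K$ lies in a finitely generated free summand of $P$, then all but finitely many $\varphi_\lambda$ vanish on $K'$.

Indeed, by (7) the $\mathcal D$-span of $K'$ in $\mathcal D\otimes K$ has finite length, so it is generated by finitely many elements of $K'$. Only finitely many $\varphi_\lambda$ are nonzero on these elements. The others extend to $\mathcal D$-linear maps $\mathcal D\otimes K\to\mathcal D$ that vanish on the whole span.

Apply this to $K_0=K\cap(\mathbb QF)^m$. Let $\theta(u)=\sum\varphi_\lambda(u)u_\lambda$, where the sum is over those $\lambda$ for which $\varphi_\lambda(K_0)\neq0$. Then $\theta$ is the identity on $K_0$, and its image involves only the coordinates in $(\mathbb QF)^m$ and those indexed by a finite set $I_0\subseteq I$. Comparing (6) with (3) gives
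$$K/K_0=\bigoplus_{i\in I}J_i,\qquad J_i=\ker(\mathbb QF\to\mathbb Q[F/R_i]).$$
The map $1-\theta$ induces a map $K/K_0\to K$. For $i\notin I_0$, it splits the projection $K\to J_i$. So $J_i$ is projective, which gives $\operatorname{cd}_{\mathbb Q}R_i\le1$, and $R_i$ is thin. Thus only finitely many $R_i$ are thick, and $I$ is finite.

The observation now applies to $K'=K$ and shows that $K$ is finitely generated. Its dimension is read off from (7). Each $J_i$ is a quotient of $K$, so it is finitely generated. Since $J_i$ is the left ideal generated by the augmentation ideal of $R_i$, the group $R_i$ is finitely generated.

Finally, (3) gives an exact sequence
$$\operatorname{Tor}_1(\mathcal D,\Delta(Y))\to\bigoplus_iH_1(R_i;\mathcal D)\to\mathcal D\otimes\Delta(F*0)\to\mathcal D\otimes\Delta(Y).$$
Its first term is zero, and its last arrow is injective by (4). So every $R_i$ is null. ∎

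**Proof of Assertion I.** Suppose that $a\notin F*0$ and $F_a$ is infinite. Lemma 1, applied to $Y_1=F*0\cup F*a$, shows that $F_a$ is finitely generated and null. A null subgroup containing $F_a$ has a fixed point, which must be $a$. So $F_a$ is a maximal null subgroup. It is not conjugate to a subgroup of $B$, since $a$ is its only fixed point.

Conversely, a member of $\mathcal R$ fixes a point $a\notin F*0$, and by maximality it equals $F_a$. Thus $a\mapsto F_a$ is an equivariant bijection from the set of points outside $F*0$ with infinite stabiliser onto $\mathcal R$. Assertion I now follows from Lemma 1.

### Counting the equations

Let $R_i=F_{a_i}$ $(i=1,\dots,p)$ be as in Assertion II, and put
$$Y=F*0\ \cup\ F*a_1\cup\dots\cup F*a_p .$$
This set contains all points with thick stabiliser, so Lemma 1 applies with $Y_1=Y$.

Consider the natural epimorphism
$$\Phi=B*R_1*\dots*R_p*F(x_1,\dots,x_m)\to F,$$
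and let $Z$ be its kernel. The group $\Phi$ is the fundamental group of a graph of groups with trivial edge groups. This graph has a central vertex with group $B$, $m$ loops at that vertex, and $p$ edges leading to vertices with groups $R_i$. The vertex groups embed in $F$, so $Z$ acts freely on the Bass–Serre tree. The quotient graph is $\Gamma$. Hence
$$Z/[Z,Z]\otimes\mathbb Q\cong K\tag{8}$$
as $\mathbb QF$-modules.

**Lemma 2.** *For every $\rho\colon F\to G$,*
$$\dim_\rho\operatorname{Hom}_\rho(F,B;G)\ge m\dim G+\sum_{i=1}^p\dim_{\rho|R_i}\operatorname{Hom}(R_i,G)-\dim_k\operatorname{Hom}_F(K,\mathfrak g),$$
*where $F$ acts on $\mathfrak g$ through $\operatorname{Ad}\rho$.*

**Proof.** The homomorphisms $\Phi\to G$ that agree with $\rho$ on $B$ form the variety
$$\operatorname{Hom}(R_1,G)\times\dots\times\operatorname{Hom}(R_p,G)\times G^m .$$
Let $(\mathcal O,\mathfrak m)$ be its local ring at the point given by $\rho$, and let $\sigma\colon\Phi\to G(\mathcal O)$ be the tautological homomorphism. Embed $G$ in some $\mathrm{GL}_n$. Near $\rho$, the subvariety $\operatorname{Hom}_\rho(F,B;G)$ is cut out by the ideal $\mathfrak a\subseteq\mathfrak m$ generated by the entries of the matrices $\sigma(z)-1$, $z\in Z$.

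Modulo $\mathfrak m\mathfrak a$ we have $\mathfrak a^2=0$. Therefore $\sigma(z)\equiv1+\xi(z)$ with $\xi(z)\in\mathfrak g\otimes_k(\mathfrak a/\mathfrak m\mathfrak a)$. The map $\xi$ is a homomorphism from $Z$ to an additive group. It takes conjugation by an element of $\Phi$ to the action of that element through $\operatorname{Ad}\rho$.

By (8), composing $\xi$ with linear functionals on $\mathfrak a/\mathfrak m\mathfrak a$ gives a linear map
$$(\mathfrak a/\mathfrak m\mathfrak a)^*\to\operatorname{Hom}_F(K,\mathfrak g).$$
It is injective, because the entries of the matrices $\xi(z)$ span $\mathfrak a/\mathfrak m\mathfrak a$. By Nakayama's lemma, $\mathfrak a$ is generated by at most $\dim_k\operatorname{Hom}_F(K,\mathfrak g)$ elements. Krull's theorem gives the inequality. ∎

**Proof of Assertion II.** Write $K\cong(\mathbb QF)^l e$ for an idempotent matrix $e$, and let $r$ be the function from Bass's theorem. The space $\operatorname{Hom}_F(K,\mathfrak g)$ is the image of $e$ acting on $\mathfrak g^l$. Its dimension is the trace of this action:
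$$\dim_k\operatorname{Hom}_F(K,\mathfrak g)=\sum_{[f]}r(f)\operatorname{tr}\operatorname{Ad}\rho(f).\tag{9}$$
The sum is over conjugacy classes, and only finitely many terms are nonzero. The number $r(1)$ is the von Neumann dimension of $K$, so $r(1)=m+p-d(F,C)$ by Lemma 1.

We claim that $r(f)=0$ if $f$ has infinite order. Otherwise $g^{-1}fg=f^q$ for some $g\in F$ and $q>1$, by Bass's theorem. Replace $f$ by a nontrivial power lying in an RFRS subgroup of finite index, and choose $i$ with $f\in H_i\setminus H_{i+1}$ in the corresponding chain. Then $f$ has nonzero image in $H_1(H_i;\mathbb Q)$. But $g^n\in H_i$ for some $n\geq1$, so $f$ and $f^{q^n}$ have the same image there. This is a contradiction.

Let $f_1,\dots,f_s$ represent the nontrivial classes on which $r$ is nonzero, and put $c_j=-r(f_j)$. These elements have finite order, and neither they nor the $c_j$ depend on $G$ or $\rho$. Substituting (9) into Lemma 2 and using the inclusion $\operatorname{Hom}_\rho(F,B;G)\subseteq\operatorname{Hom}_\rho(F,C;G)$, we obtain (1). The Main theorem is proved. ∎
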